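\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\title{Monotonicity and number of the layers\\ of the random convex hull peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convex hull peeling sorts a point set into layers by repeatedly deleting the vertices of its convex hull. We study how the layers of a Poisson input compare with one another and how many of them there are. Calka and Quilan predicted that the first layers have more and more vertices in a polytope, and fewer and fewer in a ball. We prove their prediction for polygons. In every dimension, we show that each of the first layers has asymptotically more vertices than the average of the preceding ones in a simple polytope, and fewer than the convex hull in a ball. We then prove that a Poisson sample of mean size $N$ from any log-concave distribution in $\R^d$ has in mean $N^{2/(d+1)}$ layers, up to absolute constants. For the ball our bounds become sharp as $d\to\infty$. This gives explicit bounds for the unknown constant in the limit shape theorem of Calder and Smart and shows that it is equivalent to $4\pi e/d$.
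\end{abstract}

{\small\noindent\textit{2020 Mathematics Subject Classification.} Primary 60D05; Secondary 52A22, 52A23, 52A40, 60G55.}

\section{Introduction}

The convex hull of a random sample has been a central object of stochastic geometry since R\'enyi and Sulanke \cite{RS63} found that its number of vertices grows like a power of the sample size in a disk and like its logarithm in a polygon. Much less is known about what lies underneath the hull. Given a locally finite set $X\subset\R^d$, $d\ge2$, and an open convex set $I_0\supset X$, the \textit{convex hull peeling} of $X$ is defined by
\[
\conv_n(X):=\conv(X\cap I_{n-1}),\qquad I_n=I_n(X):=\inte\conv_n(X),\qquad n\ge1.
\]
The boundary of $\conv_n(X)$ is the $n$-th \textit{layer}, and $L(X)$ denotes the number of non-empty layers. Barnett \cite{B76} proposed this construction as a way of ordering multivariate data. We write $|\cdot|$ for the volume, $\kappa_d$ for the volume of the unit ball, and
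\[
q:=\frac2{d+1}.
\]

Let $\cP_\la$ be a Poisson point process of intensity $\la$ in a convex body $K$. Dalal \cite{D04} proved that $\E[L(\cP_\la)]$ is of order $\la^q$ when $d$ is fixed. Calder and Smart \cite{CS20} showed that the layers follow a Gauss curvature flow. When $K$ is the unit ball, their Theorem 1.2 yields
\begin{equation}\label{eq:CS}
\la^{-q}L(\cP_\la)\longrightarrow\frac{d+1}{2d}\,\alpha_d\quad\mbox{in probability.}
\end{equation}
The same constant $\alpha_d$ governs the limit in every convex body. Its determination is their Problem 1.4. Simulations suggest $\alpha_2=4/3$ in \cite{CS20} and $\alpha_2\approx1.3$ in \cite{AN21}, and we know of no earlier result on the dependence of $\alpha_d$ on $d$.

Calka and Quilan \cite{CQ1,CQ2} investigated the layers with a fixed label $n$. For the number $N_{n,k,\la}$ of $k$-dimensional faces of $\conv_n(\cP_\la)$, they proved that
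\begin{equation}\label{eq:CQ}
\E[N_{n,k,\la}]\sim
\begin{cases}
C_{n,k,d}\,\la^{\frac{d-1}{d+1}}&\mbox{if $K$ is the unit ball,}\\
c_{n,k,d}\,f_0(K)\log^{d-1}(\la)&\mbox{if $K$ is a simple polytope with $f_0(K)$ vertices,}
\end{cases}
\end{equation}
with constants in $(0,\infty)$ and variances of the same order. The whole effect of the label is thus hidden in the constants, and \cite[Section 7]{CQ2} asks how they depend on $n$. Simulations and a heuristic argument given there indicate that $c_{n,0,d}$ increases and that $C_{n,0,d}$ decreases. Our first result settles the question for polygons.

\begin{thm}\label{thm:polygon}
The sequence $(c_{n,0,2})_{n\ge1}$ is strictly increasing. Consequently, for any convex polygon $K$ and any $n\ge2$,
\[
\lim_{\la\to\infty}\P(N_{1,0,\la}<N_{2,0,\la}<\dots<N_{n,0,\la})=1.
\]
\end{thm}

In arbitrary dimension, we confirm the two opposite trends in a weaker form.

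\begin{thm}\label{thm:trend}
For any $d\ge2$ and $n\ge1$,
\[
c_{n+1,0,d}>\frac1n\sum_{j=1}^nc_{j,0,d}\qquad\mbox{and}\qquad C_{n+1,0,d}<C_{1,0,d}.
\]
\end{thm}

The second inequality proves the excess of points on the outer layer that was observed numerically in \cite[Section 1.6]{CS20}. Both theorems concern monotonicity in the label. Monotonicity of the convex hull in the sample size is a different problem, for which we refer to \cite{DG13,A26}.

We turn to the total number of layers. The results quoted above give no information when the dimension grows with the sample size, and they require a bounded support. Our next theorem removes both restrictions.

\begin{thm}\label{thm:logconcave}
There exist absolute constants $c,C\in(0,\infty)$ with the following property. For any $d\ge2$, any log-concave probability density $f$ on $\R^d$ and any $N\ge1$, the Poisson point process $\cP$ with intensity $Nf$ satisfies
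\[
c\,N^{\frac2{d+1}}\le\E[L(\cP)]\le C\,N^{\frac2{d+1}}.
\]
\end{thm}

In other words, whatever the log-concave law, it takes $(\Theta(k))^{(d+1)/2}$ observations for the peeling to produce $k$ levels of depth in mean. For a uniform input we can be more precise. Let $K^*$ be the polar body of $K$ with respect to its Santal\'o point, and let $s(K):=|K||K^*|/\kappa_d^2$. The inequalities of Blaschke--Santal\'o, see \cite{S14}, and Bourgain--Milman \cite{BM87} state that
\begin{equation}\label{eq:BM}
c^d\le s(K)\le1
\end{equation}
for an absolute constant $c>0$. We set
\[
\theta_d:=\frac12\Big(\frac{d+1}{\kappa_{d-1}}\Big)^{q}\qquad\mbox{and}\qquad b_d:=2\kappa_d^q\,\theta_d .
\]
Since $\frac2{d+1}\le\kappa_d/\kappa_{d-1}\le2$, we have $1\le b_d\le4$ and $b_d\to1$ when $d\to\infty$.

\begin{thm}\label{thm:body}
Let $K\subset\R^d$ be a convex body, $\la>0$, $N:=\la|K|$ and $U:=(N/s(K))^q$. Then
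\[
\frac{N^q}{(d+1)^q\,b_d}-1\le\E[L(\cP_\la)]\le\min\Big(2eU,\ \frac{(d+1)\,U}{d\,\Gamma(1+q)\,b_d}+C\sqrt U\Big),
\]
where $C$ is an absolute constant. In particular, when $K$ is a ball, $\E[L(\cP_\la)]\sim N^{2/(d+1)}$ as soon as $d\to\infty$ and $N^{1/d}\to\infty$.
\end{thm}

Together, Theorems \ref{thm:trend} and \ref{thm:body} lead to an asymptotic solution of the problem of Calder and Smart.

\begin{thm}\label{thm:alpha}
For any $d\ge2$,
\[
\Gamma(1+q)\le\frac1{\alpha_d\,\theta_d}<\frac{d^2+d+2}{d(d+3)}\,\frac{\Gamma(d+q)}{\Gamma(d)}.
\]
In particular, $1.268<\alpha_2<1.691$, and $\alpha_d\sim4\pi e/d$ when $d\to\infty$.
\end{thm}

We do not obtain the term by term monotonicity in the ball, nor in polytopes of dimension $d\ge3$, and we do not decide whether $\alpha_2=4/3$.

All our proofs start from the known Markov property of Poisson hulls, see \cite{LM25}. They then rely on the following ideas.
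\begin{itemize}
\item In the rescaled models of \cite{CQ1,CQ2}, we measure the height of each point from the previous layer. The layers become the iterates of independent copies of a random operator which is monotone and concave. Moving points along parallel lines to gain convexity goes back to Rogers and Shephard \cite{RS58}. Here the gain survives iteration.
\item In the plane, this operator preserves the relation ``$\psi-\ph$ is convex'', see Proposition \ref{prop:comparison}. This yields a coupling of all the layers in which the abscissae of their vertices form an increasing sequence of sets.
\item The volume removed by one layer depends heavily on the regularity of the boundary, as \eqref{eq:CQ} shows. In contrast, the volume of the polar body grows at a guaranteed rate, see Lemma \ref{lem:polar}. We deduce this from Dupin's classical formula for the curvature of the body of cap centroids. That body is studied in \cite{HSW19} and applied to random polytopes in \cite{A26}.
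\end{itemize}

Section \ref{sec:operator} introduces the peeling operator and relates it to the constants in \eqref{eq:CQ}. Section \ref{sec:plane} contains the planar comparison principle. In Section \ref{sec:caps} we estimate the effect of one peeling step, uniformly in the dimension. The five theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:remarks} lists some open problems.

From now on, the letters $c$ and $C$ without indices stand for positive absolute constants, not necessarily the same at each appearance. They never depend on $d$.

\section{Markov property and peeling operator}\label{sec:operator}

In this section we represent the rescaled layers as a composition of independent random maps.

\subsection{Markov property}

An immediate induction shows that for finite sets $X$ and $X'$,
\begin{equation}\label{eq:incl}
X\subset X'\quad\Longrightarrow\quad L(X)\le L(X'),
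\end{equation}
see also \cite[Lemma 3.1]{D04}. The next lemma says that the first layers reveal nothing about the points they enclose. We include its short proof.

\begin{lem}\label{lem:markov}
Let $\cP$ be a Poisson point process with a locally finite and absolutely continuous intensity measure $\mu$. Conditional on $I_1,\dots,I_n$, the set $\cP\cap I_n$ is a Poisson point process whose intensity measure is the restriction of $\mu$ to $I_n$.
\end{lem}

\begin{proof}
Adding a point $z\in I_n$ to $\cP$ leaves $I:=(I_1,\dots,I_n)$ unchanged. If $z\notin I_n$, let $j$ be the first index with $z\notin I_j$. Adding $z$ does not change $I_1,\dots,I_{j-1}$ and puts $z$ on the $j$-th layer, so $z\notin I_n(\cP\cup\{z\})$. Mecke's formula therefore gives, for any measurable $g\ge0$,
\[
\E\sum_{z\in\cP\cap I_n}g\big(z,(\cP\cap I_n)\setminus\{z\},I\big)=\E\int_{I_n}g(z,\cP\cap I_n,I)\,\mu(\mathrm{d}z).
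\]
Hence $\cP\cap I_n$ satisfies Mecke's equation conditional on $I$. This equation characterizes the Poisson point process \cite[Theorem 4.1]{LP18}.
\end{proof}

\subsection{The peeling operator}

Let $D\subset\R^{d-1}$ be open and convex, and let $\cC$ be the set of convex functions from $D$ to $[0,\infty)$. We call $x\in D$ a \textit{vertex} of $\ph\in\cC$ if $\ph$ is not affine on any non-degenerate segment centered at $x$. A vertex of $\ph$ is also a vertex of $\ph+\psi$ for any $\psi\in\cC$.

Let $\eta$ be a Poisson point process of intensity $1$ in $D\times(0,\infty)$. The \textit{sites} of $\eta$ are the points $x$ such that $(x,u)\in\eta$ for some $u$. Almost surely, the sites with $u>r$ are dense in $D$ for every $r$, and two independent copies of $\eta$ have no common site. For $\ph\in\cC$, $s\ge0$ and $x\in D$, we define
\begin{equation}\label{eq:defT}
T_s\ph(x):=\inf\Big\{\sum_it_i\big(\ph(x_i)+su_i\big):\ (x_i,u_i)\in\eta,\ t_i\ge0,\ \sum_it_i=1,\ \sum_it_ix_i=x\Big\},
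\end{equation}
where the sums are finite, and we write $T:=T_1$. Clearly $T_s\ph\in\cC$ and $T_s\ph\ge\ph$.

\begin{lem}\label{lem:T}
Almost surely, the following holds for all $\ph,\psi\in\cC$ and $a,s,s'\ge0$.
\begin{enumerate}
\item $T_s\ph$ is non-decreasing in $\ph$. Moreover $T_0\ph=\ph$, $T_s(\ph+a)=T_s\ph+a$, $T_{as}(a\ph)=aT_s\ph$ and
\begin{equation}\label{eq:superadd}
T_{s+s'}(\ph+\psi)\ge T_s\ph+T_{s'}\psi.
\end{equation}
\item If $F$ is a random element of $\cC$ which is independent of $\eta$ and has a finite mean, then $\E[TF\mid\eta]\le T(\E[F])$.
\item Let $S:=\{(x,\ph(x)+u):(x,u)\in\eta\}$. The interior of $\conv(S)$ is the strict epigraph of $T\ph$, and every vertex of $T\ph$ is a site of $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
The identity $T_0\ph=\ph$ comes from the density of the sites and the continuity of $\ph$. The rest of parts 1 and 2 holds because \eqref{eq:defT} is an infimum of linear functions of $(\ph,s)$ with non-negative coefficients.

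The set $\conv(S)$ contains arbitrarily high points above each $x\in D$, so it lies between the strict epigraph and the epigraph of $T\ph$. This identifies its interior. If $x$ is a vertex of $T\ph$, then $(x,T\ph(x))$ is an extreme point of the closure of $\conv(S)$. An exposed point of this closure lies in caps of arbitrarily small diameter, and hence in $\overline S$. By Straszewicz's theorem \cite[Theorem 18.6]{R70}, extreme points lie in $\overline S$ as well. Since $S$ is locally finite in $D\times\R$, we get $(x,T\ph(x))\in S$.
\end{proof}

\subsection{Rescaled layers}

We consider two choices of the domain $D$ and of an initial function $\ph_0$:
\begin{itemize}
\item the \textit{corner model}, where $D=(0,\infty)^{d-1}$ and $\ph_0=0$;
\item the \textit{parabolic model}, where $D=\R^{d-1}$ and $\ph_0(x)=\|x\|^2/2$.
\end{itemize}
In both cases we peel a Poisson point process of intensity $1$ in the strict epigraph $I_0$ of $\ph_0$. The map $(x,u)\mapsto(x,\ph(x)+u)$ preserves the Lebesgue measure. Lemma \ref{lem:markov} and part 3 of Lemma \ref{lem:T} thus show by induction that $I_n$ is the strict epigraph of a function $F_n\in\cC$ which has the same distribution as
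\[
G_n:=T^{(1)}T^{(2)}\cdots T^{(n)}\ph_0 .
\]
Here $T^{(j)}$ is the operator associated with $\eta^{(j)}$, and the $\eta^{(j)}$ are independent copies of $\eta$. We put $m_n:=\E[F_n(1,\dots,1)]$ in the corner model and $m_n:=\E[F_n(0)]$ in the parabolic model.

\begin{lem}\label{lem:constants}
In the corner model, there is $a_d>0$ depending only on $d$ such that
\[
\E[G_n(x)]=\frac{m_n}{x_1\cdots x_{d-1}}\qquad\mbox{and}\qquad c_{n,0,d}=a_d\,(m_n-m_{n-1}).
\]
In the parabolic model,
\[
\E[G_n(x)]=\ph_0(x)+m_n\qquad\mbox{and}\qquad C_{n,0,d}=d\kappa_d\,(m_n-m_{n-1}).
\]
In both cases, $0=m_0<m_1<m_2<\dots<\infty$.
\end{lem}

\begin{proof}
The corner model is invariant under the positive diagonal maps of determinant $1$. The parabolic model is invariant under the maps $(x,y)\mapsto(x+a,y+\langle a,x\rangle+\|a\|^2/2)$. This gives the formulas for $\E[G_n(x)]$.

We saw in the proof of Lemma \ref{lem:markov} that an added point $z$ falls on the $n$-th layer if and only if $z\in I_{n-1}\setminus I_n$. The cone-like peeling of \cite[Section 3]{CQ2} is the corner model written in logarithmic coordinates. In the original coordinates, \cite[Theorem 3.8]{CQ2} states that $c_{n,0,d}$ equals
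\[
\int_\R\P\big((e^h,\dots,e^h)\in I_{n-1}\setminus I_n\big)\,e^{dh}\dd h
\]
up to a positive factor depending only on $d$. By invariance, the point may be replaced by $(1,\dots,1,e^{dh})$, so the integral is $(m_n-m_{n-1})/d$.

Similarly, the map $(v,h)\mapsto(v,h+\|v\|^2/2)$ sends the parabolic hull peeling of \cite[Section 2]{CQ1} to the parabolic model. The formula for the limiting expectation given there reads
\[
C_{n,0,d}=d\kappa_d\int_0^\infty\P\big((0,h)\in I_{n-1}\setminus I_n\big)\dd h=d\kappa_d\,(m_n-m_{n-1}).
\]
The last claim holds because the constants in \eqref{eq:CQ} are positive and finite.
\end{proof}

\section{A comparison principle in the plane}\label{sec:plane}

In this section $d=2$, so that $D$ is an interval. We show that adding a convex function to the heights of a point set adds a convex function to its lower hull. We start with finitely many points.

\begin{lem}\label{lem:finite}
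Let $x_1<\dots<x_k$ and $y_1,\dots,y_k$ be real numbers, and let $\psi$ be a convex function on $[x_1,x_k]$. For $t\in[0,1]$, let $g_t$ be the largest convex function on $[x_1,x_k]$ such that $g_t(x_i)\le y_i+t\psi(x_i)$ for all $i$. Then $g_1-g_0$ is convex.
\end{lem}

\begin{proof}
Let $J_t:=\{i:g_t(x_i)=y_i+t\psi(x_i)\}$. This set contains $1$ and $k$, and $g_t$ is the piecewise linear interpolation of the values $y_i+t\psi(x_i)$, $i\in J_t$.

For $t<t'$, the function $g_t+(t'-t)\psi$ is convex and satisfies the constraints at time $t'$, so it is at most $g_{t'}$. It follows that $J_t\subset J_{t'}$. Hence $[0,1]$ splits into finitely many intervals on each of which $J_t$ is a constant set $J$. For $t<t'$ in such an interval,
\[
g_{t'}-g_t=(t'-t)\,\psi_J,
\]
where $\psi_J$ is the piecewise linear interpolation of $\psi$ at the points $x_i$, $i\in J$. The function $\psi_J$ is convex. Since $g_t$ is continuous in $t$, the identity extends to the endpoints of the interval. Summing over the intervals, we write $g_1-g_0$ as a sum of convex functions.
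\end{proof}

\begin{prop}\label{prop:comparison}
Let $d=2$. Almost surely, for all $\ph,\psi\in\cC$, the function $T(\ph+\psi)-T\ph$ is convex and at least equal to $\psi$.
\end{prop}

\begin{proof}
The inequality is \eqref{eq:superadd} with $s=1$ and $s'=0$. For the convexity, we enumerate the points of $\eta$ and restrict the infimum in \eqref{eq:defT} to the first $k$ of them. By Lemma \ref{lem:finite}, the difference of the two restricted infima is convex on the interval spanned by the first $k$ sites. When $k\to\infty$, these intervals increase to $D$ and the restricted infima converge pointwise to $T(\ph+\psi)$ and $T\ph$.
\end{proof}

In the corner model the initial function is zero, so the first layer exceeds it by a convex function. The comparison principle passes this property on to all the layers.

\begin{prop}\label{prop:nested}
In the planar corner model, almost surely $G_{n+1}-G_n\in\cC$ for every $n\ge0$. In particular, every vertex of $G_n$ is a vertex of $G_{n+1}$.
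\end{prop}

\begin{proof}
The functions $G_n$ and $G_{n+1}$ are the images of $0$ and of $T^{(n+1)}0\in\cC$ by the same map $T^{(1)}\cdots T^{(n)}$. We apply Proposition \ref{prop:comparison} $n$ times.
\end{proof}

\section{Caps, polar bodies and one peeling step}\label{sec:caps}

This section provides the dimension-free estimates behind Theorems \ref{thm:logconcave} and \ref{thm:body}. We first show that caps of a given volume cannot be shallow on average. We then estimate the effect of one step on the volume and on the polar volume. Finally, we adapt the argument to a process with an arbitrarily dense core.

\subsection{Depth of the caps}

Let $K$ be a convex body with support function $h_K$. For $u\in\S^{d-1}$ and $0<v<|K|$, let $t(u,v)$ be the number $t$ such that the cap $\{x\in K:\langle x,u\rangle\ge h_K(u)-t\}$ has volume $v$. Let $A(u,v)$ be the $(d-1)$-dimensional volume of the base of this cap. Then
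\begin{equation}\label{eq:depth}
t(u,v)=\int_0^v\frac{\mathrm{d}w}{A(u,w)}.
\end{equation}
We put $t(u,v):=\infty$ for $v\ge|K|$, and $\mathrm{d}u$ denotes the surface measure on $\S^{d-1}$.

\begin{lem}\label{lem:dupin}
If $0\in\inte K$ and $0<v<|K|$, then
\[
\int_{\S^{d-1}}h_K(u)\,A(u,v)^{d+1}\dd u\le d\,|K|\,\kappa_{d-1}^2\,\big((d+1)v\big)^{d-1}.
\]
\end{lem}

\begin{proof}
The function
\[
g(\xi):=\min_{\tau\in\R}\Big\{\tau+\frac1v\int_K(\langle x,\xi\rangle-\tau)_+\dd x\Big\},\qquad\xi\in\R^d,
\]
is convex and positively homogeneous, so it is the support function of a compact convex set $M$. For $\xi\ne0$, the minimum is attained when the hyperplane $H=\{\langle\cdot,\xi\rangle=\tau\}$ cuts off a cap of volume $v$. As long as $H$ meets $\inte K$, the integral is a $C^2$ function of $(\xi,\tau)$ with Hessian $\|\xi\|^{-1}\int_{K\cap H}(x,-1)\otimes(x,-1)\dd x$.

By the implicit function theorem, $g$ is $C^2$ away from $0$. Its gradient is the centroid of the cap, so that $M\subset K$. Its Hessian at $u\in\S^{d-1}$, restricted to $u^\perp$, equals $v^{-1}A(u,v)\,\Sigma(u)$, where $\Sigma(u)$ is the covariance matrix of the uniform distribution on $K\cap H$. This is Dupin's formula.

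Among the sets of given volume in $\R^{d-1}$, the ball minimizes the determinant of the covariance. Indeed, a linear map of determinant $1$ makes the covariance scalar, and the ball minimizes its trace. Hence
\[
\det\Sigma(u)\ge\frac{A(u,v)^2}{\kappa_{d-1}^2\,(d+1)^{d-1}}.
\]
We conclude with the integral formula for mixed volumes and their monotonicity, see \cite[Chapter 5]{S14}:
\[
\frac1d\int_{\S^{d-1}}h_K(u)\Big(\frac{A(u,v)}v\Big)^{d-1}\det\Sigma(u)\dd u=V(K,M,\dots,M)\le|K|.\qedhere
\]
\end{proof}

H\"older's inequality turns this upper bound on the bases into a lower bound on the relative depths.

\begin{lem}\label{lem:depth}
Let $0\in\inte K$ and let $\Omega\subset\S^{d-1}$ be open and non-empty. Put $W:=\frac1d\int_\Omega h_K^{-d}\dd u$, and let $\sigma$ be the probability measure $(dW)^{-1}h_K^{-d}\dd u$ on $\Omega$. Then, for any $v>0$,
\[
y(v):=\int_\Omega\frac{t(u,v)}{h_K(u)}\,\sigma(\mathrm{d}u)\ \ge\ \theta_d\,v^q\Big(\frac W{|K|}\Big)^{\frac1{d+1}}.
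\]
\end{lem}

\begin{proof}
We may assume that $v<|K|$. Fix $w\in(0,v)$ and write $A=A(\cdot,w)$. H\"older's inequality gives
\[
\int_\Omega h_K^{-d}\dd u\le\Big(\int_\Omega h_K^{-d-1}A^{-1}\dd u\Big)^{\frac{d+1}{d+2}}\Big(\int_\Omega h_KA^{d+1}\dd u\Big)^{\frac1{d+2}}.
\]
Combined with Lemma \ref{lem:dupin}, this becomes
\[
\int_\Omega\frac{\mathrm{d}\sigma}{h_KA}\ge\Big(\frac W{|K|}\Big)^{\frac1{d+1}}\kappa_{d-1}^{-q}\,\big((d+1)w\big)^{q-1}.
\]
It remains to integrate over $w\in(0,v)$ and to use \eqref{eq:depth}.
\end{proof}

\subsection{One peeling step}

Let $P$ be the convex hull of a Poisson point process of intensity $1$ in a convex body $K$. We put $\Delta_u:=h_K(u)-h_P(u)$, with $\Delta_u:=\infty$ if $P$ is empty. A cap of volume $v$ contains no point with probability $e^{-v}$. Thus, if $E$ denotes a standard exponential variable,
\begin{equation}\label{eq:gap}
\Delta_u\mbox{ has the same distribution as }t(u,E).
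\end{equation}
We also set $p:=dq\in[\frac43,2)$. The first lemma says that the volume cannot decrease too fast.

\begin{lem}\label{lem:volume}
We have $\E[|P|^q]\ge|K|^q-(d+1)^q\,b_d$.
\end{lem}

\begin{proof}
Fix the volume of $K$ and the number of uniform points. The mean of any continuous increasing function of the volume of their convex hull is then minimal when $K$ is a ball. This extension of Groemer's theorem \cite{G74} is proved in \cite{GT03,HP03}. Conditioning on the number of points, we may thus assume that $K$ is a centered ball, with radius $R$ and volume $N$.

The function $\|x\|^{p-d}$ is radially decreasing. Its integral over $P$ is therefore at most its integral over the centered ball of volume $|P|$. In polar coordinates, this gives
\begin{equation}\label{eq:radial}
\E[|P|^q]\ge N^q\int_0^1\P(x_r\in P)\dd(r^p),
\end{equation}
where $x_r$ is any point of norm $rR$. The smallest cap of $K$ containing $x_r$ has volume
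\[
v_r=\kappa_{d-1}R^d\int_r^1(1-s^2)^{\frac{d-1}2}\dd s\ge\frac{\kappa_{d-1}N}{(d+1)\kappa_d}(1-r^2)^{\frac{d+1}2},
\]
so that $b_dv_r^q\ge N^q(1-r^2)\ge N^q(1-r^p)$.

The lens $K\cap(2x_r-K)$ is symmetric about $x_r$ and has volume $2v_r$. Given that it contains $m\ge1$ points, Wendel's formula \cite{W62} says that their hull misses $x_r$ with probability $\P(\mathrm{Bin}(m-1,\frac12)\le d-1)$. This is at most $\P(\mathrm{Bin}(m,\frac12)\le d)$, a bound which also holds for $m=0$. Let $Z$ be a Gamma variable with shape $d+1$ and scale $1$. We obtain
\[
\P(x_r\notin P)\le\P(\mathrm{Pois}(v_r)\le d)=\P(Z>v_r)\le\P\big(b_dZ^q>N^q(1-r^p)\big).
\]
Inserting this into \eqref{eq:radial} yields $N^q-\E[|P|^q]\le b_d\E[Z^q]\le b_d(d+1)^q$.
\end{proof}

In the opposite direction, we use the functional
\[
U(K):=\big(\kappa_d^2/|K^*|\big)^q=\big(|K|/s(K)\big)^q,
\]
with $U:=0$ on convex sets with empty interior. It is non-decreasing for the inclusion, because the Santal\'o point minimizes the polar volume. By \eqref{eq:BM}, $U(K)\ge|K|^q$. We put $\gamma_d:=\frac d{d+1}\Gamma(1+q)\,b_d$ and note that $c\le\gamma_d\le C$.

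\begin{lem}\label{lem:polar}
Writing $U=U(K)$, we have
\[
U-\E[U(P)]\ge\max\Big(\frac{\min(1,U)}{2e},\ \gamma_d-\frac CU\Big).
\]
\end{lem}

\begin{proof}
We place the Santal\'o point of $K$ at the origin and use the notation of Lemma \ref{lem:depth} with $\Omega=\S^{d-1}$. Then $W=|K^*|$, and the Santal\'o point is characterized by $\int u\,h_K(u)^{-1}\sigma(\mathrm{d}u)=0$. Let
\[
Y:=\int\frac{\Delta_u}{h_K(u)}\,\sigma(\mathrm{d}u).
\]

\noindent\textit{Step 1: reduction to $Y$.} Suppose that $P$ has non-empty interior and let $z$ be its Santal\'o point. By Jensen's inequality,
\[
|P^*|=|K^*|\int\Big(\frac{h_P(u)-\langle z,u\rangle}{h_K(u)}\Big)^{-d}\sigma(\mathrm{d}u)\ge|K^*|\,(1-Y)^{-d},
\]
because the term containing $z$ has zero mean. Hence, in all cases,
\begin{equation}\label{eq:UY}
U(P)\le U\,(1-Y)_+^p.
\end{equation}

\noindent\textit{Step 2: comparison of $Y$ with $y(E)$.} The function $y$ is continuous and increasing on $(0,|K|)$. It tends to $0$ at $0$ and to a limit larger than $1$ at $|K|$. For $a\in(0,1]$, we can thus choose $v$ with $y(v)=a$. By \eqref{eq:gap},
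\[
\E[(a-Y)_+]\le\int\frac{\E[(t(u,v)-t(u,E))_+]}{h_K(u)}\,\sigma(\mathrm{d}u)=\E[(a-y(E))_+].
\]
The equality holds because $t(u,v)-t(u,E)$ has the sign of $v-E$ for every $u$. Moreover, $(1-x)_+^p=p(p-1)\int_0^1(a-x)_+(1-a)^{p-2}\dd a$ for $x\ge0$. We deduce that
\begin{equation}\label{eq:comonotone}
\E[(1-Y)_+^p]\le\E[(1-y(E))_+^p].
\end{equation}

\noindent\textit{Step 3: conclusion.} Since $|K|\le U^{1/q}$, we have $(|K^*|/|K|)^{1/(d+1)}\ge\kappa_d^q/U$. Lemma \ref{lem:depth} then gives $y(E)\ge\zeta/U$, where $\zeta:=b_dE^q/2$. By \eqref{eq:UY} and \eqref{eq:comonotone},
\[
U-\E[U(P)]\ge U\,\E\big[1-(1-\zeta/U)_+^p\big].
\]
For $x\ge0$ and $1\le p\le2$, the quantity $1-(1-x)_+^p$ is at least $\min(x,1)$ and at least $px-x^2$. The first bound gives $\E[\min(\zeta,U)]\ge\P(E\ge1)\min(\frac12,U)$. The second one gives $p\E[\zeta]-\E[\zeta^2]/U\ge\gamma_d-C/U$.
\end{proof}

\subsection{Peeling around a dense core}

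To handle the tails of a log-concave distribution, we need to know that a sparse outer region is peeled quickly, however dense the center is.

\begin{prop}\label{prop:core}
Let $B$ be a convex body with $B=-B$, and let $I_0\subset8B$ be open and convex. Let $\cP$ be a Poisson point process in $I_0$ whose intensity is an integrable function, bounded by $\rho>0$ outside $B$. Then $\tau:=\min\{n\ge0:I_n\subset4B\}$ satisfies
\[
\E[\tau]\le C\big(1+(\rho|B|)^q\big).
\]
\end{prop}

\begin{proof}
By scaling, we assume that $\rho=1$. Let $Q_n$ be the closed convex hull of $B\cup I_n$. We fix $z\in\partial(2B)$ and estimate the time needed for $z$ to leave $\inte Q_n$.

\medskip\noindent\textit{Step 1: a local polar volume.} Let $\Omega:=\{u\in\S^{d-1}:\langle z,u\rangle>h_B(u)\}$. As long as $z\in\inte Q_n$, we put
\[
h_n:=h_{Q_n-z},\qquad W_n:=\frac1d\int_\Omega h_n^{-d}\dd u,\qquad w_n:=\frac1{\theta_d}\Big(\frac{|8B|}{W_n}\Big)^{\frac1{d+1}}.
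\]
The sequence $(w_n)$ is positive and non-increasing.

Choose $\xi_0\in B^*$ with $\langle z,\xi_0\rangle=2$. Every $\xi\in\frac45\xi_0+\frac15B^*$ belongs to $B^*$ and satisfies $\langle z,\xi\rangle\ge\frac65>h_B(\xi)$, so its direction lies in $\Omega$. Since $h_0\le8h_B$ on $\Omega$, we get $W_0\ge40^{-d}|B^*|$. By \eqref{eq:BM},
\begin{equation}\label{eq:w0}
w_0\le\frac2{b_d}\Big(\frac{320^d}{s(B)}\Big)^{\frac1{d+1}}|B|^q\le C|B|^q.
\end{equation}

\noindent\textit{Step 2: slow steps are rare.} Let $v:=100^{-(d+1)}$, so that $v^q=10^{-4}$. We call step $n+1$ \textit{slow} if $z\in\inte Q_{n+1}$ and $w_{n+1}>w_n-v^q/3$. We claim that this has probability at most $2v$, conditional on $I_1,\dots,I_n$.

Assume that $z\in\inte Q_n$. By Lemma \ref{lem:markov}, we can complete $(\cP\cap I_n)\setminus B$ into a Poisson point process $\cP'$ of intensity $1$ in $Q_n$. Let $\Delta_u$ be the gaps between the support functions of $Q_n$ and $\conv(\cP')$. If $z\in\inte Q_{n+1}$ and $u\in\Omega$, then $h_{Q_{n+1}}(u)>\langle z,u\rangle>h_B(u)$. The value $h_{Q_{n+1}}(u)$ is therefore attained at a point of $\cP'$, and $h_{n+1}(u)\le h_n(u)-\Delta_u$. In particular $\cP'$ is non-empty on this event, which proves the claim when $|Q_n|\le v$.

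Otherwise, let $\sigma$ and $y$ be given by Lemma \ref{lem:depth} for $Q_n-z$ and $\Omega$, and put $Y:=\int_\Omega\Delta_uh_n^{-1}\dd\sigma$. On the event $\{z\in\inte Q_{n+1}\}$, Jensen's inequality gives $W_{n+1}\ge W_n(1-Y)^{-d}$, whence
\[
w_{n+1}\le w_n(1-Y)^{\frac d{d+1}}\le w_n\big(1-\tfrac23Y\big).
\]
Lemma \ref{lem:depth} shows that $y(v)\ge v^q/w_n$, so a slow step requires $Y<y(v)/2$. On the other hand,
\[
y(v)-Y\le\int_\Omega\mathbf 1_{\{\Delta_u<t(u,v)\}}\frac{t(u,v)}{h_n(u)}\,\sigma(\mathrm{d}u),
\]
and the right-hand side has mean at most $v\,y(v)$ by \eqref{eq:gap}. The claim follows from Markov's inequality.

\medskip\noindent\textit{Step 3: union bound.} If $z\in\inte Q_n$, at most $3w_0/v^q$ of the first $n$ steps are not slow. In view of \eqref{eq:w0}, for $n\ge C(1+|B|^q)$ at least half of them are slow, and
\[
\P(z\in\inte Q_n)\le2^n(2v)^{n/2}\le9^{-d}\,2^{-n}.
\]
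Let $\mathcal Z$ be a maximal subset of $\partial(2B)$ whose points are at mutual distance at least $\frac12$ for the norm with unit ball $B$. A comparison of volumes shows that it has at most $9^d$ points. If $\tau>n$, then $Q_n$ contains some $x\in\partial(4B)$, and hence the set $\frac12x+\frac12B$. The interior of this set meets $\mathcal Z$. Consequently $\P(\tau>n)\le2^{-n}$ for $n\ge C(1+|B|^q)$, and the result follows.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We repeatedly use the following remark. If two random continuous functions on $D$ are ordered and have the same finite mean at every point, then they coincide almost surely.

\subsection{Proof of Theorem \ref{thm:polygon}}

We work in the planar corner model. Let $n\ge1$ and $G_j':=T^{(2)}\cdots T^{(j+1)}0$, so that $G_{j+1}=T^{(1)}G_j'$. Put
\[
H:=G_{n+1}-G_n\qquad\mbox{and}\qquad H':=G_n'-G_{n-1}'.
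\]
By Proposition \ref{prop:nested}, $H'\in\cC$. Proposition \ref{prop:comparison} applied to $\ph=G'_{n-1}$ and $\psi=H'$ gives $H\ge H'$. By Lemma \ref{lem:constants},
\[
\E[H(x)]=\frac{c_{n+1,0,2}}{a_2\,x}\qquad\mbox{and}\qquad\E[H'(x)]=\frac{c_{n,0,2}}{a_2\,x}.
\]
Hence $c_{n+1,0,2}\ge c_{n,0,2}$.

Suppose that equality holds, so that $H=H'$ almost surely. By part 3 of Lemma \ref{lem:T}, $H$ is affine near every point which is not a site of $\eta^{(1)}$, and $H'$ is affine near every point which is not a site of $\eta^{(2)}$. These two processes have no common site, so $H$ is affine on $(0,\infty)$. This is impossible, because its mean is not affine.

The last assertion of the theorem follows from Chebyshev's inequality, since the variance of each $N_{j,0,\la}$ is $O(\log\la)$ by \cite[Theorem 1.1]{CQ2}.\qed

\subsection{Proof of Theorem \ref{thm:trend}}

\noindent\textit{Step 1: the corner model.} For $\mathbf s\in[0,\infty)^{n+1}$, let
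\[
G[\mathbf s]:=T^{(1)}_{s_1}\cdots T^{(n+1)}_{s_{n+1}}0.
\]
By part 1 of Lemma \ref{lem:T} and induction, $G[\mathbf s]$ is positively homogeneous and superadditive in $\mathbf s$. Let $\mathbf s^j$ be the vector whose $j$-th coordinate is $0$ and whose other coordinates are $1$. These $n+1$ vectors add up to $(n,\dots,n)$, so
\begin{equation}\label{eq:drop}
n\,G_{n+1}\ge\sum_{j=1}^{n+1}G[\mathbf s^j].
\end{equation}
As $T_0$ is the identity, each $G[\mathbf s^j]$ is distributed as $G_n$. Taking expectations, we get $n\,m_{n+1}\ge(n+1)\,m_n$.

If equality held, \eqref{eq:drop} would be an almost sure identity. Every vertex of $G[\mathbf s^1]$ would then be a vertex of $G_{n+1}$, and hence a common site of $\eta^{(2)}$ and $\eta^{(1)}$. But $G[\mathbf s^1]$ does have a vertex. Indeed, it is the lower hull of a locally finite subset of $(0,\infty)^d$ on which the sum of the coordinates has almost surely a unique minimizer. This contradiction shows that $m_{n+1}-m_n>m_n/n$. By Lemma \ref{lem:constants}, this is the first inequality of the theorem.

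\medskip\noindent\textit{Step 2: the parabolic model.} We apply part 2 of Lemma \ref{lem:T} $k$ times, starting from an independent copy $F$ of $G_n$, whose mean is $\ph_0+m_n$. This gives
\begin{equation}\label{eq:subadd}
m_{n+k}\le m_n+m_k.
\end{equation}
By Lemma \ref{lem:constants}, it remains to exclude the equality $m_{n+1}=m_n+m_1$. Suppose that it holds. Then, almost surely,
\[
\E[TF\mid\eta]=T\ph_0+m_n\quad\mbox{on }\R^{d-1}.
\]

Let $(x,u)\in\eta$ be such that $T\ph_0(x)=\ph_0(x)+u$. We always have $TF(x)\le F(x)+u$, and both sides now have the same conditional mean, so they are almost surely equal. Adding a point $(x,u)$ to $\eta$ replaces $T\ph(x)$ by $\min(T\ph(x),\ph(x)+u)$. Mecke's formula thus turns the previous statement into
\[
\int_{\R^{d-1}}\int_0^\infty\P\big(TF(x)-F(x)<u\le T\ph_0(x)-\ph_0(x)\big)\dd u\dd x=0.
\]
Hence $TF-F\ge T\ph_0-\ph_0$ almost surely. Both sides have mean $m_1$, so almost surely
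\begin{equation}\label{eq:absurd}
TF+\ph_0=T\ph_0+F.
\end{equation}

Now let $g$ be either $T\ph_0$ or $F$. Since $g\ge\ph_0$, the contact set of $g$ with a supporting affine function is compact, and its extreme points are vertices of $g$. There are countably many vertices, so $\R^{d-1}$ is covered by countably many polytopes on each of which $g$ is affine. The right-hand side of \eqref{eq:absurd} is therefore affine on some non-empty open set. The left-hand side is strictly convex, which is a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:body}}

By scaling, we assume that $\la=1$. Let $K_0:=K$ and $K_n:=\overline{I_n}$. By Lemma \ref{lem:markov}, Lemmas \ref{lem:volume} and \ref{lem:polar} apply conditionally to each step from $K_n$ to $K_{n+1}$, as long as $I_n\ne\varnothing$. We write $L=L(\cP_1)$.

For $n\ge1$, $I_n\ne\varnothing$ implies $L\ge n$. Lemma \ref{lem:volume} then gives the lower bound, since
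\[
N^q=\sum_{n\ge0}\E\big[|K_n|^q-|K_{n+1}|^q\big]\le(d+1)^q\,b_d\,(1+\E[L]).
\]

For the upper bound, let $U_n:=U(K_n)$ and $\delta_n:=U_n-\E[U_{n+1}\mid I_1,\dots,I_n]$. The sequence $(U_n)$ is non-increasing and starts from $U$. Hence, for any $R>0$,
\begin{equation}\label{eq:telescope}
\sum_{n\ge0}\E[\delta_n]\le U\qquad\mbox{and}\qquad\sum_{n\ge0}\E[\delta_n\mathbf 1_{\{U_n\le R\}}]\le R.
\end{equation}
The layer $n+1$ is non-empty if and only if $I_n$ contains a point of the process. As $|K_n|\le U_n^{1/q}$, we get
\[
\E[L]=\sum_{n\ge0}\E\big[1-e^{-|K_n|}\big]\le\sum_{n\ge0}\E[\min(1,U_n)].
\]
Lemma \ref{lem:polar} gives $\min(1,U_n)\le2e\,\delta_n$, so that $\E[L]\le2eU$. This also proves the second bound when $U\le1$.

When $U>1$, we take $R=\sqrt U$. On the event $\{U_n>R\}$, both parts of Lemma \ref{lem:polar} yield $\gamma_d\le\delta_n+C/R\le(1+C/R)\,\delta_n$. We split the sum according to whether $U_n>R$ and use \eqref{eq:telescope} to obtain
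\[
\E[L]\le\frac{1+C/R}{\gamma_d}\,U+2eR\le\frac U{\gamma_d}+C\sqrt U.
\]
Finally, $s(K)=1$ for a ball, and both $(d+1)^qb_d$ and $\gamma_d$ tend to $1$ when $d\to\infty$.\qed

\subsection{Proof of Theorem \ref{thm:logconcave}}

We may assume that $f$ is upper semicontinuous and attains its maximum at $0$. Let $K$ be the convex body $\{f\ge e^{-d}f(0)\}$. By log-concavity,
\begin{equation}\label{eq:levels}
\{f\ge e^{-td}f(0)\}\subset tK\qquad\mbox{for all }t\ge1.
\end{equation}
Integrating over the level sets, we obtain
\begin{equation}\label{eq:mass}
e^{-d}f(0)|K|\le1\le f(0)|K|\int_0^\infty\max(1,s/d)^d\,e^{-s}\dd s\le2f(0)|K|.
\end{equation}

\noindent\textit{Step 1: lower bound.} By \eqref{eq:mass}, $\cP$ contains a homogeneous Poisson point process in $K$ with mean size at least $e^{-d}N/2$. Theorem \ref{thm:body} and \eqref{eq:incl} give $\E[L(\cP)]\ge cN^q-1$. We also have $\E[L(\cP)]\ge\P(\cP\ne\varnothing)\ge1-e^{-1}$. Together, these two estimates imply the lower bound.

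\medskip\noindent\textit{Step 2: removal of the tails.} Let $B:=K-K$, which contains $K$. The Rogers--Shephard inequality \cite{RS57} gives $|B|\le4^d|K|$, so that $f(0)|B|\le(4e)^d$ by \eqref{eq:mass}. By \eqref{eq:levels}, for $j\ge0$ the intensity of $\cP$ outside $2^jB$ is at most $\rho_j:=Nf(0)e^{-2^jd}$. The numbers $\nu_j:=\rho_j|2^jB|$ satisfy
\begin{equation}\label{eq:nu}
\nu_j^q\le CN^q\,4^je^{-2^j}.
\end{equation}
Moreover,
\[
\P(\cP\not\subset2^jB)\le\sum_{i\ge j}\min(1,2^d\nu_i)\le4\sum_{i\ge j}\nu_i^q.
\]

Let $\tau_j:=\min\{n\ge1:I_n\subset2^{j+2}B\}$. These stopping times are non-increasing in $j$ and equal to $1$ for $j$ large enough. We condition on the peeling up to time $\tau_{j+1}$. If $I_{\tau_{j+1}}\subset2^{j+2}B$, then $\tau_j=\tau_{j+1}$. Otherwise $\cP\not\subset2^jB$, and Lemma \ref{lem:markov} lets us apply Proposition \ref{prop:core} to $\cP\cap I_{\tau_{j+1}}$ with the body $2^jB$. Thus
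\[
\E[\tau_j-\tau_{j+1}]\le C\big(\P(\cP\not\subset2^jB)+\nu_j^q\big)\le C\sum_{i\ge j}\nu_i^q.
\]
Summing over $j$ and using \eqref{eq:nu}, we get $\E[\tau_0]\le1+CN^q$.

\medskip\noindent\textit{Step 3: the central part.} We have $L(\cP)\le\tau_0+L(\cP\cap I_{\tau_0})$. Conditional on the peeling up to time $\tau_0$, the set $\cP\cap I_{\tau_0}$ can be completed into a Poisson point process of intensity $Nf(0)$ in $4B$. Its mean size is at most $(16e)^dN$. By \eqref{eq:incl}, Theorem \ref{thm:body} and \eqref{eq:BM}, we obtain $\E[L(\cP\cap I_{\tau_0})]\le CN^q$. Since $N\ge1$, the upper bound follows.\qed

\subsection{Proof of Theorem \ref{thm:alpha}}

We apply Theorem \ref{thm:body} to the unit ball, for which $U=(\la\kappa_d)^q$. With \eqref{eq:CS} and Fatou's lemma, it gives
\[
\frac{d+1}{2d}\,\alpha_d\le\frac{\kappa_d^q}{\gamma_d}=\frac{d+1}{2d\,\theta_d\,\Gamma(1+q)}.
\]
This is the first inequality.

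The parabolic model is the cell problem of Calder and Smart. They prove that, almost surely, the number of $n\ge1$ with $F_n(0)<r$ is equivalent to $\alpha_dr$ when $r\to\infty$, see \cite[Sections 1.7 and 2]{CS20}. Equivalently, $F_n(0)/n\to1/\alpha_d$. Using successively Fatou's lemma, \eqref{eq:subadd} and Theorem \ref{thm:trend}, we obtain
\[
\frac1{\alpha_d}\le\liminf_{n\to\infty}\frac{m_{2n}}{2n}\le\frac{m_2}2<m_1=\frac{C_{1,0,d}}{d\kappa_d}.
\]
The constant $C_{1,0,d}$ only involves the convex hull. By Mecke's formula, it is also the constant in the classical asymptotics of the mean missed volume, due to R\'enyi and Sulanke for $d=2$ and to Wieacker in general, see \cite{S94}. In our notation, it is given by
\[
\frac{C_{1,0,d}}{d\kappa_d}=\frac{d^2+d+2}{d(d+3)}\,\frac{\Gamma(d+q)}{\Gamma(d)}\,\theta_d.
\]
This proves the second inequality.

For $d=2$, the two bounds read $\frac34m_1\le1/\alpha_2<m_1$, with $m_1=(2/3)^{1/3}\,\Gamma(5/3)=0.78862\ldots$ When $d\to\infty$, both sides in the statement tend to $1$, and $\theta_d\sim d/(4\pi e)$ by Stirling's formula.\qed

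\section{Concluding remarks}\label{sec:remarks}

We end with the questions that our arguments leave open.

\begin{itemize}
\item \textit{Polytopes in higher dimension.} Lemma \ref{lem:finite} uses the fact that the linear interpolation of a convex function of one variable is convex. This fails on a general triangulation of $\R^{d-1}$ when $d\ge3$. Theorem \ref{thm:trend} gives $c_{2,0,d}>c_{1,0,d}$, but the inequality $c_{n+1,0,d}>c_{n,0,d}$ remains open for $n\ge2$ and $d\ge3$.

\item \textit{Monotonicity in the ball.} The predicted decrease of $C_{n,0,d}$ is equivalent to the concavity of $(m_n)$ in the parabolic model, whereas \eqref{eq:subadd} only gives subadditivity. Proposition \ref{prop:nested} has no analogue there, even for $d=2$, because $G_1-\ph_0$ is not convex.

\item \textit{The value of $\alpha_2$.} The proof of Theorem \ref{thm:alpha} shows that $\alpha_d\ge n/m_n$ for every $n$. An explicit computation of the constants $C_{n,0,2}$ for small $n$ would thus improve the lower bound $1.268$. Deciding whether $\alpha_2=4/3$ seems to require a much better upper bound than ours.

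\item \textit{Extremal bodies.} By Theorem \ref{thm:body}, the ball minimizes the mean number of layers up to a factor $1+o(1)$ when $d\to\infty$ and $N^{1/d}\to\infty$. Irlbeck and Kabluchko \cite{IK26} proved that ellipsoids maximize the probability of having a single layer. It is natural to ask whether they minimize the mean number of layers for every $d$ and $N$.
\end{itemize}

\end{document}
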